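\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\Ran}{\mathop{\rm Ran}}

\begin{document}
\title{On the width of the Landau bands in a nonconstant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H_B$ be the magnetic Laplacian on $L^2(\R^2)$ with a measurable field such that $0<B_-\leq B(x)\leq B_+$. We prove that its spectrum lies in the union of the intervals $[(2m+1)B_-,(2m+1)B_+]$. These intervals are optimal, and no smallness or smoothness is required. For $B=B_0+\varepsilon b$ with any bounded function $b$, we find each band up to an error $O(|\varepsilon|^{3/2})$ and describe all $b$ for which its width is of exact order $|\varepsilon|$. This solves a problem posed by Cornean and Purice. We also show that a constant field is determined up to sign, among all bounded fields, by the spectrum of $H_B$.
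\end{abstract}

\noindent MSC 35P05, 81Q10

\section*{Introduction}

The subject of this article is the magnetic Laplacian
$$
H_B=\Bigl(-i\frac{\partial}{\partial x_1}-A_1\Bigr)^2+\Bigl(-i\frac{\partial}{\partial x_2}-A_2\Bigr)^2 \eqno(0.1)
$$
on $L^2(\R^2)$ with a real magnetic field $B=\partial_1A_2-\partial_2A_1\in L^\infty(\R^2)$. If $B$ equals a constant $B_0>0$, the spectrum is the set of Landau levels $(2m+1)B_0$, $m\in\Z_+=\{0,1,\dots\}$. A positive field which is a monotone function of one coordinate broadens the $m$-th level into a band, whose width is $2m+1$ times the total variation of the field [1,2]. The proof of this fact rests on separation of variables. Cornean and Purice [3, Section 1] stated as an open problem whether the widths remain proportional to the variation of the field for small perturbations of a nonzero constant field which depend on both coordinates.

We show that the upper bound remains true, with the same constant $2m+1$, for all levels and all bounded fields with a positive lower bound. We then compute the widths to first order in the perturbation. The coefficient of proportionality is positive for the lowest band, and for at least one of any two adjacent bands, for every nonconstant perturbation. For a given higher band it vanishes exactly on the solutions of an explicit elliptic equation.
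\vskip 0.3cm

{\bf 0.1. Notation.} We write $z=x_1+ix_2$, $\partial=(\partial_1-i\partial_2)/2$ and $\bar\partial=(\partial_1+i\partial_2)/2$. The inner product $(\cdot,\cdot)$ of $L^2=L^2(\R^2)$ is antilinear in the first argument. All fields are real and essentially bounded. For a field $B$, let $B_-$ and $B_+$ be its essential infimum and supremum, and let $\osc B=B_+-B_-$.

Fix a real solution $\varphi$ of $\Delta\varphi=B$. It belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and hence to $C^1$. Put
$$
A=(-\partial_2\varphi,\partial_1\varphi),\qquad \Pi_k=-i\partial_k-A_k,\qquad
{\mathcal H}^1_B=\{u\in L^2:\Pi_1u,\Pi_2u\in L^2\}.
$$
Operator (0.1) is defined by the closed form $h_B(v,u)=\sum_k(\Pi_kv,\Pi_ku)$ on ${\mathcal H}^1_B$. We give this space the norm $(h_B(u,u)+\|u\|^2)^{1/2}$; the set $C_0^\infty(\R^2)$ is dense in it. The spectrum $\sigma(H_B)$ does not depend on the gauge. On ${\mathcal H}^1_B$ we define
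$$
Z_-=\Pi_1+i\Pi_2=-2i\,e^{-\varphi}\,\bar\partial\,e^{\varphi},\qquad
Z_+=\Pi_1-i\Pi_2=-2i\,e^{\varphi}\,\partial\,e^{-\varphi}. \eqno(0.2)
$$

For the constant field $B_0>0$ we take $\varphi=B_0|x|^2/4$ and mark the corresponding objects by the superscript $0$. Let $P_j$ be the orthogonal projection onto $\ker(H^0-(2j+1)B_0)$. The operator
$$
\Phi_j=\bigl((2B_0)^jj!\bigr)^{-1/2}(Z^0_+)^j\big|_{\Ran P_0}
$$
is an isometry of $\Ran P_0$ into $L^2$ with range $\Ran P_j$.
\vskip 0.3cm

{\bf 0.2. Earlier results on the bands of operator (0.1).} For fields of one variable the following is known.
\vskip 0.3cm

{\bf Theorem 1} (see [1,2]). {\it Let $B$ be a smooth function of $x_1$ such that $B_->0$ and $B(x_1)\to B_\pm$ as $x_1\to\pm\infty$. Then $\sigma(H_B)$ contains all the intervals
$$
I_m(B)=[(2m+1)B_-,(2m+1)B_+],\qquad m\in\Z_+.
$$
If $B$ is monotone, then $\sigma(H_B)$ is their union.}
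\vskip 0.3cm

For a large class of Hamiltonians, a bounded magnetic perturbation of size $\varepsilon$ moves the spectral edges by $O(|\varepsilon|\ln(1/|\varepsilon|))$ [3,4]. The logarithm was removed in [3] for constant and for slowly varying perturbations. For the Landau Hamiltonian the closest results are the following two. Cornean, Helffer and Purice [5, Proposition 4.2] enclosed any fixed number of bands in intervals of length $O(\varepsilon)$, for smooth perturbations of sufficiently small size $\varepsilon$. This is an upper bound of the right order, with unspecified constants that depend on the number of bands. Erd\H os and Hasler [6, Section 3] showed that, in a strong field, the classical band edges give an outer bound for the spectrum up to a small correction. Bands in the semiclassical regime are also studied in [7].

If $B(x)\to B_0$ at infinity, then the essential spectrum is the set of Landau levels [8]. The eigenvalues near these levels are governed by Toeplitz type operators [9,10].
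\vskip 0.3cm

{\bf 0.3. The main theorem.} The next theorem gives the outer bound with no correction term and with no assumption on the derivatives of the field.
\vskip 0.3cm

{\bf Theorem 2.} {\it Let $B\in L^\infty(\R^2)$ and $B_->0$. Then
$$
\sigma(H_B)\subset\bigcup_{m\in\Z_+}I_m(B),\qquad
\sigma(H_B-B)\subset\bigcup_{m\in\Z_+}[2mB_-,2mB_+], \eqno(0.3)
$$
and every interval $I_m(B)$ contains a point of $\sigma(H_B)$.}
\vskip 0.3cm

If $(2m+1)B_+<(2m+3)B_-$, then $I_m(B)$ is disjoint from the other intervals. In this case we call $\sigma_m(B)=\sigma(H_B)\cap I_m(B)$ the $m$-th band, and we call its diameter $W_m(B)$ the width of the band. By Theorem 2,
$$
W_m(B)\leq(2m+1)\osc B .
$$
In particular, there is a gap above the lowest band whenever $B_+<3B_-$. Theorem 1 shows that neither the intervals $I_m(B)$ nor the number $3$ can be improved.

The proof of Theorem 2 is a quantitative form of the comparison of $Z_+Z_-$ with $Z_-Z_+$ that was made in [8] modulo compact operators. A similar ladder of first order operators is used in [11,12] to compare eigenvalues on the two-dimensional sphere.

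Theorem 2 allows us to find the spectrum of a random magnetic Laplacian exactly. Let $0\leq\eta\in C_0^\infty(\R)$ and $\sum_{k\in\Z}\eta(t-k)\equiv1$.
\vskip 0.3cm

{\bf Theorem 3.} {\it Let $\omega_\gamma$, $\gamma\in\Z^2$, be independent identically distributed random variables with essential infimum $\beta_->0$ and essential supremum $\beta_+<\infty$. Let $B(x)=\sum_\gamma\omega_\gamma\,\eta(x_1-\gamma_1)\eta(x_2-\gamma_2)$. Then almost surely
$$
\sigma(H_B)=\bigcup_{m\in\Z_+}[(2m+1)\beta_-,(2m+1)\beta_+].
$$}

{\bf 0.4. The operators $T_m(b)$ and lower bounds for the widths.} Fix $B_0>0$. For a real function $b\in L^\infty(\R^2)$ define the bounded self-adjoint operator
$$
T_m(b)=\Phi_m^*\,b\,\Phi_m+2\sum_{j=0}^{m-1}\Phi_j^*\,b\,\Phi_j
$$
on $\Ran P_0$, and let $d_m(b)$ be the diameter of its spectrum.
\vskip 0.3cm

{\bf Theorem 4.} {\it For every $m\in\Z_+$ there are numbers $c_m,C_m>0$ with the following property. If $\|b\|_\infty\leq c_mB_0$, then the Hausdorff distance between the sets
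$$
\sigma_m(B_0+b)\qquad and\qquad(2m+1)B_0+\sigma(T_m(b))
$$
does not exceed $C_mB_0^{-1/2}\|b\|_\infty^{3/2}$.}
\vskip 0.3cm

The vector potential of $b$ is in general unbounded, so this is not a case of regular perturbation theory.

Let $L_j$ be the Laguerre polynomials. Put
$$
\rho_j(x)=\frac{B_0}{2\pi\,j!}\Bigl(\frac{B_0|x|^2}2\Bigr)^je^{-B_0|x|^2/2},\qquad
w_m=\rho_m+2\sum_{j<m}\rho_j,\qquad p_m=L_m+2\sum_{j<m}L_j .
$$
Thus $p_0=1$, $p_1(s)=3-s$ and $p_2(s)=5-4s+s^2/2$.
\vskip 0.3cm

{\bf Lemma 1.} {\it We have $\osc(w_m*b)\leq d_m(b)\leq(2m+1)\osc b$. The equality $d_m(b)=0$ holds if and only if
$$
p_m\Bigl(-\frac{\Delta}{2B_0}\Bigr)b={\rm const} \eqno(0.4)
$$
in the sense of distributions. The polynomials $p_m$ and $p_{m+1}$ have no common zeros.}
\vskip 0.3cm

Solutions of (0.4) are real analytic by ellipticity, and for $m=0$ they are constant. A function which solves (0.4) for two consecutive values of $m$ is constant by B\'ezout's identity. Hence Theorem 4 and Lemma 1 give the following statement, which completes the answer to the question of [3].
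\vskip 0.3cm

{\bf Theorem 5.} {\it Let $b\in L^\infty(\R^2)$ be real and nonconstant. Then for every $m\in\Z_+$
$$
W_m(B_0+\varepsilon b)=d_m(b)\,|\varepsilon|+O(|\varepsilon|^{3/2}),\qquad\varepsilon\to0,
$$
and $d_m(b)>0$ unless $b$ satisfies {\rm(0.4)}. In particular, $d_0(b)>0$ and $d_m(b)+d_{m+1}(b)>0$ for all $m$. If $b$ is not real analytic, then $d_m(b)>0$ for all $m$.}
\vskip 0.3cm

The exceptional case does occur. For $b=\cos qx_1+\cos qx_2$ with $q^2=6B_0$ we have $d_1(b)=0$. We do not determine the exact order of the width in this case.

The last theorem shows, without any smallness or sign assumption, that a nonconstant field cannot reproduce the Landau spectrum.
\vskip 0.3cm

{\bf Theorem 6.} {\it Let $B\in L^\infty(\R^2)$ and $\lambda>0$. If $\sigma(H_B)\cap(-\infty,3\lambda)=\{\lambda\}$, then $B=\lambda$ almost everywhere or $B=-\lambda$ almost everywhere.}
\vskip 0.3cm

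Theorems 2 and 3 are proved in Section 1 and Lemma 1 in Section 2. Section 3 contains the proof of Theorem 4, and Section 4 that of Theorem 6.

\section{Auxiliary lemmas and the proofs of Theorems 2 and 3}

{\bf Lemma 2.} {\it The operators $Z_-$ and $Z_+$ with domain ${\mathcal H}^1_B$ are closed and adjoint to each other, and}
$$
Z_+Z_-=H_B-B,\qquad Z_-Z_+=H_B+B. \eqno(1.1)
$$

{\it Proof}. For $u\in C_0^\infty(\R^2)$, integration by parts gives
$$
\|Z_\mp u\|^2=h_B(u,u)\mp(u,Bu). \eqno(1.2)
$$
By density, (1.2) holds on ${\mathcal H}^1_B$. Since $B$ is bounded, the graph norms of $Z_\mp$ are equivalent to the norm of ${\mathcal H}^1_B$. Hence both operators are closed.

Clearly $Z_+\subset Z_-^*$. Let $u\in D(Z_-^*)$, so that $Z_+u\in L^2$ in the sense of distributions. Take $\chi\in C_0^\infty(\R^2)$ equal to $1$ near the origin, and put $u_r=\chi(\cdot/r)u$. The potential $A$ is locally bounded, so $\partial u_r\in L^2$. By the Fourier transform $\nabla u_r\in L^2$, and therefore $u_r\in{\mathcal H}^1_B$. As $r\to\infty$, we have $u_r\to u$ and $Z_+u_r\to Z_+u$ in $L^2$. Thus $u\in{\mathcal H}^1_B$ and $Z_-^*=Z_+$. Now (1.2) says that the two sides of each equality in (1.1) have the same closed form. \hfill$\square$
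\vskip 0.3cm

We shall use the following consequences of the polar decomposition of a closed densely defined operator (see [13]). First,
$$
\sigma(Z_+Z_-)\setminus\{0\}=\sigma(Z_-Z_+)\setminus\{0\}. \eqno(1.3)
$$
Second, for bounded Borel functions $f$ and $u\in{\mathcal H}^1_B$,
$$
Z_-f(Z_+Z_-)u=f(Z_-Z_+)Z_-u,\qquad Z_+f(Z_-Z_+)u=f(Z_+Z_-)Z_+u. \eqno(1.4)
$$

{\bf Lemma 3.} {\it Let $S$ and $V$ be self-adjoint operators, and let $\alpha\leq V\leq\beta$ for some $\alpha,\beta\in\R$. Then $\sigma(S+V)\subset\sigma(S)+[\alpha,\beta]$. For every $\mu\in\sigma(S)$, the interval $[\mu+\alpha,\mu+\beta]$ meets $\sigma(S+V)$.}
\vskip 0.3cm

{\it Proof}. The difference of $S+V$ and $S+(\alpha+\beta)/2$ has norm at most $(\beta-\alpha)/2$. By the Neumann series for the resolvent, every point of the spectrum of either operator lies within this distance of the spectrum of the other. \hfill$\square$
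\vskip 0.3cm

THE PROOF OF THEOREM 2. Let $\Sigma=\sigma(Z_+Z_-)$. This is a nonempty subset of $[0,\infty)$. By (1.1), $Z_-Z_+=Z_+Z_-+2B$. Hence (1.3) and Lemma 3 give
$$
\Sigma\setminus\{0\}\subset\Sigma+[2B_-,2B_+].
$$
Thus from any nonzero point of $\Sigma$ we can pass to another point of $\Sigma$ by subtracting a number from $[2B_-,2B_+]$. Since $B_->0$, this descent ends after a finite number $m$ of steps, and it can end only at zero. Therefore $0\in\Sigma$, and the starting point belongs to $[2mB_-,2mB_+]$. This is the second inclusion in (0.3). The first one follows from it by Lemma 3, because $H_B=Z_+Z_-+B$.

Put $\mu_0=0$. If $\mu_m\in\Sigma$ has been chosen, Lemma 3 gives a point $\mu_{m+1}\in\sigma(Z_-Z_+)$ in the interval $[\mu_m+2B_-,\mu_m+2B_+]$. This point is positive, so it belongs to $\Sigma$ by (1.3). By induction, $\mu_m\in[2mB_-,2mB_+]$. By Lemma 3, $\sigma(H_B)$ meets the interval $[\mu_m+B_-,\mu_m+B_+]\subset I_m(B)$. \hfill$\square$
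\vskip 0.3cm

{\bf Lemma 4.} {\it Let $A$ and $A'$ be continuous vector potentials of fields $B$ and $B'$. Suppose that $|B-B'|\leq\delta$ on an open disc $D$ of radius $r$. Then there is a real function $\theta\in C^1(D)$ such that $|A-A'-\nabla\theta|\leq\delta r$ on $D$.}
\vskip 0.3cm

{\it Proof}. With $x^\perp=(-x_2,x_1)$, put
$$
a(x)=\frac1{2\pi}\int_D\frac{(x-y)^\perp}{|x-y|^2}\,(B-B')(y)\,dy .
$$
This vector field is continuous, and $|a|\leq\delta r$ because $\int_D|x-y|^{-1}dy\leq2\pi r$. The continuous field $A-A'-a$ has zero curl in $D$, so it is a gradient there. \hfill$\square$
\vskip 0.3cm

{\bf Lemma 5.} {\it If a sequence of translates of $B$ converges to a field $B'$ uniformly on every disc, then $\sigma(H_{B'})\subset\sigma(H_B)$.}
\vskip 0.3cm

{\it Proof}. Let $\lambda\in\sigma(H_{B'})$ and $0<\tau<1$. Approximating an element of a Weyl sequence in the norm of ${\mathcal H}^1_{B'}$, we find $u\in C_0^\infty(\R^2)$ such that $\|u\|=1$, $h_{B'}(u,u)\leq\lambda+1$, and
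$$
|h_{B'}(v,u)-\lambda(v,u)|\leq\tau\|v\|_{{\mathcal H}^1_{B'}},\qquad v\in{\mathcal H}^1_{B'}.
$$
Take a disc $D$ and a function $\chi\in C_0^\infty(D)$ such that $\chi=1$ near the support of $u$, $0\leq\chi\leq1$, and $|\nabla\chi|\leq1$. Replace $B$ by a suitable translate; this replaces $H_B$ by a unitarily equivalent operator. By Lemma 4 we may then assume that $|A-A'-\nabla\theta|\leq\tau$ on $D$. Applying the last inequality to $\chi e^{-i\theta}v$, we get
$$
|h_B(v,e^{i\theta}u)-\lambda(v,e^{i\theta}u)|\leq C\tau\|v\|_{{\mathcal H}^1_B},\qquad v\in{\mathcal H}^1_B,
$$
where $C$ depends only on $\lambda$. If $\lambda\notin\sigma(H_B)$, the choice $v=(H_B-\lambda)^{-1}e^{i\theta}u$ gives $1\leq C'\tau$ with $C'$ independent of $\tau$. This is false for small $\tau$. \hfill$\square$
\vskip 0.3cm

THE PROOF OF THEOREM 3. Almost surely $\beta_-\leq B\leq\beta_+$, so one inclusion follows from Theorem 2. Let $B'$ be the field with coefficients $\omega'_\gamma=\beta_-$ for $\gamma_1<0$ and $\omega'_\gamma=\beta_+$ for $\gamma_1\geq0$. It depends only on $x_1$ and satisfies the assumptions of Theorem 1. For every $N\geq1$, the event that $|\omega_\gamma-\omega'_\gamma|\leq1/N$ for all $|\gamma|\leq N$ has positive probability. By independence, some translate of this event occurs almost surely. Hence, almost surely, a sequence of translates of $B$ converges to $B'$ uniformly on discs. Lemma 5 and Theorem 1 give the other inclusion. \hfill$\square$

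\section{The proof of Lemma 1}

The operators $\Phi_j$ are isometries, so $(2m+1)b_-\leq T_m(b)\leq(2m+1)b_+$. This gives the upper bound for $d_m(b)$.

For $y\in\R^2$ and $\zeta=y_1+iy_2$, consider the unit vector
$$
\psi_y(x)=\Bigl(\frac{B_0}{2\pi}\Bigr)^{1/2}\exp\Bigl(-\frac{B_0}4\bigl(|z|^2+|\zeta|^2-2z\bar\zeta\,\bigr)\Bigr)\in\Ran P_0 .
$$
By (0.2), $(Z_+^0)^j\psi_y=\bigl(iB_0(\bar z-\bar\zeta)\bigr)^j\psi_y$. Hence $|\Phi_j\psi_y|^2=\rho_j(\cdot-y)$, and
$$
(\psi_y,T_m(b)\psi_y)=(w_m*b)(y). \eqno(2.1)
$$
These numbers belong to the convex hull of $\sigma(T_m(b))$, which gives the lower bound. In particular, if $d_m(b)=0$, then $w_m*b$ is constant.

Conversely, let $w_m*b\equiv c$. The function
$$
e^{B_0(|\zeta|^2+|\zeta'|^2)/4}\,(\psi_{y'},(T_m(b)-c)\psi_y)
$$
is entire in $(\zeta',\bar\zeta)$. By (2.1) it vanishes for $\zeta'=\zeta$, so it vanishes identically. The vectors $\psi_y$ are the normalized reproducing kernels of $\Ran P_0$, so their span is dense. Thus $T_m(b)=c$ and $d_m(b)=0$.

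Let $s=|\xi|^2/(2B_0)$. In polar coordinates,
$$
\int\rho_j(x)e^{-i\xi\cdot x}dx=\int_0^\infty\frac{t^j}{j!}\,e^{-t}J_0(2\sqrt{st}\,)\,dt=e^{-s}L_j(s).
$$
Therefore $w_m*b-c=\rho_0*\bigl(p_m(-\Delta/2B_0)b-c\bigr)$. Convolution with the Gaussian $\rho_0$ is injective on tempered distributions. Hence $w_m*b$ is constant if and only if (0.4) holds.

To prove the last assertion, put $r_{-1}=0$ and $r_j=(-1)^j\sum_{k\leq j}L_k(s)=(-1)^jL^{(1)}_j(s)$. Then $r_0=1$ and $p_j(s)=(-1)^j(r_j-r_{j-1})$. The recurrence relation for the polynomials $L_j^{(1)}$ takes the form
$$
r_{j+1}+r_{j-1}=\Bigl(\frac s{j+1}-2\Bigr)r_j,\qquad j\in\Z_+. \eqno(2.2)
$$
Suppose that $p_m(s)=p_{m+1}(s)=0$ for some $s\in{\mathbb C}$, that is, $r_{m-1}=r_m=r_{m+1}$. This common value is not zero, since otherwise (2.2) would give $r_0=0$. Thus (2.2) with $j=m$ gives $s=4(m+1)$. For this $s$ the coefficient in (2.2) is at least $2$ for all $j\leq m$. By induction, $r_j-r_{j-1}\geq1$ for $0\leq j\leq m$, which contradicts $r_m=r_{m-1}$. \hfill$\square$

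\section{The proof of Theorem 4}

After a dilation we may assume that $B_0=1$. Let $B=1+b$, $H=H_B$, $\lambda_j=2j+1$ and $\delta=\|b\|_\infty$, where $0<\delta\leq(8m+16)^{-1}$. Below $0\leq j\leq m$, and $O(\cdot)$ denotes an operator whose norm is bounded by the indicated quantity times a constant depending only on $m$.
\vskip 0.3cm

{\bf 3.1. Descent from one band to the next.} We work with the three operators
$$
H,\qquad H-b=Z_+Z_-+1,\qquad H+b=Z_-Z_+-1 .
$$
By Theorem 2 and Lemma 3, their spectra are at distance at least $3/4$ from the circles $\Gamma_j=\{\zeta:|\zeta-\lambda_j|=1\}$. Let $Q_j$, $Q_j^-$ and $Q_j^+$ be their respective Riesz projections for $\Gamma_j$. Then $Q_j$ is the spectral projection of $H$ onto the band $\sigma_j(B)$. By Theorem 2,
$$
M_j:=(H-\lambda_j)Q_j=O(\delta).
$$
For $\zeta\in\Gamma_j$, the operators $(H-\zeta)^{-1}$ and $\Pi_k(H-\zeta)^{-1}$ are $O(1)$. Integrating the resolvent identity over $\Gamma_j$, we obtain
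$$
Z_\pm Q_j=O(1),\qquad Q_j-Q_j^\nu=O(\delta),\qquad Z_\pm(Q_j-Q_j^\nu)=O(\delta) \eqno(3.1)
$$
for $\nu=+$ and $\nu=-$.

Let $j\geq1$. Then $Q_j^-$ and $Q^+_{j-1}$ are the spectral projections of $Z_+Z_-$ and $Z_-Z_+$ onto the same interval $(2j-1,2j+1)$. By (1.4),
$$
(1-Q^+_{j-1})Z_-Q_j^-=0,\qquad(1-Q_j^-)Z_+Q^+_{j-1}=0 .
$$
Moreover, $Z_-Q_0^-=0$, because $0$ is the only point of $\sigma(Z_+Z_-)$ in $(-1,1)$. Define
$$
U_j=(2j)^{-1/2}Q_{j-1}Z_-Q_j,\qquad\hbox{so that}\qquad U_j^*=(2j)^{-1/2}Q_jZ_+Q_{j-1}.
$$
Together with (3.1), the preceding equalities give
$$
Z_-Q_0=O(\delta),\qquad Z_-Q_j=\sqrt{2j}\,U_j+O(\delta),\qquad Z_+Q_{j-1}=\sqrt{2j}\,U_j^*+O(\delta). \eqno(3.2)
$$
For all $j\geq0$ we have $(Z_-Q_j)^*Z_-Q_j=2jQ_j+M_j-Q_jbQ_j$. Hence
$$
M_0=Q_0bQ_0+O(\delta^2),\qquad U_j^*U_j=Q_j+O(\delta)\quad(j\geq1). \eqno(3.3)
$$

Let $j\geq1$, $u\in\Ran Q_j$ and $v\in\Ran Q_{j-1}$. By Lemma 2,
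$$
(Z_+v,Z_+Z_-u)=(Z_-Z_+v,Z_-u).
$$
Here $Z_+Z_-u=(2j+M_j-b)u$ and $Z_-Z_+v=(2j+M_{j-1}+b)v$. The terms with the factor $2j$ cancel, and we are left with
$$
(Z_+v,(M_j-b)u)=((M_{j-1}+b)v,Z_-u).
$$
The operators $M_j-b$ and $M_{j-1}+b$ are $O(\delta)$. Therefore (3.2) yields
$$
U_j(M_j-b)Q_j=Q_{j-1}(M_{j-1}+b)U_j+O(\delta^2).
$$
We multiply by $U_j^*$ on the left and use (3.3):
$$
M_j=Q_jbQ_j+U_j^*(M_{j-1}+b)U_j+O(\delta^2).
$$
Define self-adjoint operators $S_j$ by
$$
S_0=Q_0bQ_0,\qquad S_j=Q_jbQ_j+U_j^*(S_{j-1}+b)U_j . \eqno(3.4)
$$
Then $S_m=Q_mS_mQ_m$ and, by induction,
$$
M_m=S_m+O(\delta^2). \eqno(3.5)
$$

Let $U_j^0$ and $S_j^0$ be given by the same formulas, with the same function $b$, but with $P_j$ and $Z^0_\pm$ in place of $Q_j$ and $Z_\pm$. Since $U_j^0\Phi_j=\Phi_{j-1}$, relation (3.4) gives $\Phi_m^*S_m^0\Phi_m=T_m(b)$. Thus the restriction of $S_m^0$ to $\Ran P_m$ is unitarily equivalent to $T_m(b)$. By (3.5), it remains to show that the spectra of $S_m|_{\Ran Q_m}$ and $S^0_m|_{\Ran P_m}$ are at Hausdorff distance at most $C\delta^{3/2}$.
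\vskip 0.3cm

{\bf 3.2. Passage to the constant field.} We use localization at the scale $r=\delta^{-1/2}$ with a separate gauge on each disc, as is usual in magnetic perturbation theory (cf. [3]). Fix a real function $\chi\in C_0^\infty(\{|x|<1\})$ such that $\sum_{\gamma\in\Z^2}\chi^2(x-\gamma)\equiv1$, and put $\chi_\gamma(x)=\chi(x/r-\gamma)$. By Lemma 4, on the disc $|x-r\gamma|<r$ we can write
$$
A-A^0=a_\gamma+\nabla\theta_\gamma,\qquad|a_\gamma|\leq\delta^{1/2}.
$$
Define the isometry
$$
J:L^2\to\ell^2(\Z^2;L^2),\qquad Ju=(\chi_\gamma e^{-i\theta_\gamma}u)_{\gamma\in\Z^2}.
$$
Operators on $L^2$ act on $\ell^2(\Z^2;L^2)$ componentwise; this does not change their spectra. We have $bJ=Jb$. Put
$$
G_ku=\bigl(e^{-i\theta_\gamma}(\chi_\gamma a_{\gamma,k}-i\partial_k\chi_\gamma)u\bigr)_\gamma,\qquad k=1,2.
$$
Then $G_k=O(\delta^{1/2})$, and direct differentiation gives
$$
\Pi_k^0J=J\Pi_k+G_k,\qquad\Pi_kJ^*=J^*\Pi_k^0-G_k^* . \eqno(3.6)
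$$
In particular, $J$ and $J^*$ map the form domains of $H$ and $H^0$ into each other.

Let $\zeta\in\Gamma_j$, $u=(H-\zeta)^{-1}f$ and $v=(H^0-\bar\zeta)^{-1}g$, where $f\in L^2$ and $g\in\ell^2(\Z^2;L^2)$. By (3.6),
$$
(g,Ju)-(v,Jf)=\sum_k\bigl[(\Pi^0_kv,\Pi_k^0Ju)-(\Pi_kJ^*v,\Pi_ku)\bigr]
=\sum_k\bigl[(\Pi_k^0v,G_ku)+(v,G_k\Pi_ku)\bigr].
$$
Hence $J(H-\zeta)^{-1}-(H^0-\zeta)^{-1}J=O(\delta^{1/2})$. Integration over $\Gamma_j$ gives
$$
P_jJ=JQ_j+O(\delta^{1/2}). \eqno(3.7)
$$
The operator $P_{j-1}Z^0_-$ extends to a bounded operator, and $Z_-Q_j=O(1)$. So (3.6) and (3.7) show that the operators
$$
P_{j-1}Z^0_-P_jJ,\qquad P_{j-1}Z^0_-JQ_j,\qquad P_{j-1}JZ_-Q_j,\qquad JQ_{j-1}Z_-Q_j
$$
differ from each other by $O(\delta^{1/2})$. This and the same argument for $Z_+$ give
$$
U_j^0J=JU_j+O(\delta^{1/2}),\qquad(U_j^0)^*J=JU_j^*+O(\delta^{1/2}).
$$
By (3.4), $S_m$ is a sum of products of the operators $Q_j$, $U_j$, $U_j^*$ and exactly one factor $b=O(\delta)$. Therefore
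$$
S_m^0J=JS_m+O(\delta^{3/2}). \eqno(3.8)
$$

Let $\mu\in\sigma(S_m|_{\Ran Q_m})$. Choose a unit vector $u\in\Ran Q_m$ with $\|(S_m-\mu)u\|\leq\delta^{3/2}$, and put $v=P_mJu$. By (3.7), $\|v\|\geq1/2$ if $\delta\leq c_m$ and $c_m$ is small enough. The operator $S_m^0$ commutes with $P_m$, so by (3.8)
$$
\|(S_m^0-\mu)v\|\leq\|(S_m^0-\mu)Ju\|\leq C\delta^{3/2}.
$$
Thus $\mu$ is at distance at most $2C\delta^{3/2}$ from $\sigma(S_m^0|_{\Ran P_m})$. The two fields enter this subsection symmetrically: exchanging them amounts to changing the signs of $a_\gamma$ and $\theta_\gamma$. This gives the reverse estimate, and Theorem 4 is proved. \hfill$\square$

\section{The proof of Theorem 6}

The first step is the sum rule which underlies the Payne--P\'olya--Weinberger inequality [14]. We then examine the case of equality.

Let $H=H_B$. The isolated point $\lambda$ of the spectrum is an eigenvalue. Let $P$ be its eigenprojection, and let $R$ be the operator equal to $0$ on $\Ran P$ and to $(H-\lambda)^{-1}$ on the orthogonal complement. By assumption, $0\leq R\leq(2\lambda)^{-1}$. Fix a unit vector $u\in\Ran P$.

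For $k=1,2$ and $t\in\R$, the operators
$$
H(t)=e^{-itx_k}He^{itx_k}=H+2t\Pi_k+t^2
$$
have the same domain and the same spectrum. Their Riesz projections $P(t)$ at $\lambda$ are analytic near $t=0$ as operators from $L^2$ to $D(H)$. Write $P(t)u=u+tu_1+t^2u_2+\dots$. The equation $(H(t)-\lambda)P(t)u=0$ gives
$$
(H-\lambda)u_1=-2\Pi_ku,\qquad(H-\lambda)u_2+2\Pi_ku_1+u=0 .
$$
By the first equality, $P\Pi_ku=0$ and $(1-P)u_1=-2R\Pi_ku$. Taking the inner product of the second equality with $u$, we get $4(\Pi_ku,R\Pi_ku)=1$. Since $\sum_k\|\Pi_ku\|^2=\lambda$, it follows that
$$
\sum_k\bigl(\Pi_ku,((2\lambda)^{-1}-R)\Pi_ku\bigr)=0 .
$$
The operator $(2\lambda)^{-1}-R$ is nonnegative, and its kernel is $\ker(H-3\lambda)$. Hence $\Pi_1u$ and $\Pi_2u$, and with them $Z_-u$ and $Z_+u$, belong to $\ker(H-3\lambda)$.

By (1.1), the functions
$$
g_-=(\lambda-B)u=Z_+Z_-u,\qquad g_+=(\lambda+B)u=Z_-Z_+u
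$$
therefore belong to ${\mathcal H}^1_B$, and
$$
Z_-g_-=(3\lambda+B)Z_-u,\qquad Z_+g_+=(3\lambda-B)Z_+u .
$$
Since $g_++g_-=2\lambda u$, these equalities are equivalent to
$$
Z_-g_+=-(\lambda+B)Z_-u,\qquad Z_+g_-=-(\lambda-B)Z_+u .
$$
Thus $uZ_-g_++g_+Z_-u=0$ and $uZ_+g_-+g_-Z_+u=0$. The functions $u$ and $g_\pm$ belong to $W^{1,2}_{\rm loc}$, so the Leibniz rule applies. By (0.2), it gives
$$
\bar\partial(e^{2\varphi}g_+u)=0,\qquad\partial(e^{-2\varphi}g_-u)=0 .
$$
By Weyl's lemma,
$$
F=e^{2\varphi}(\lambda+B)u^2\qquad\hbox{and}\qquad G=e^{-2\varphi}(\lambda-B)\bar u^2
$$
coincide almost everywhere with entire functions. Their product $FG=(\lambda^2-B^2)|u|^4$ is real, so it is constant. This constant is zero, because $|FG|^{1/2}\leq C|u|^2$ is integrable. Hence $F\equiv0$ or $G\equiv0$.

Suppose that $G\equiv0$. Then $(\lambda-B)u=0$ almost everywhere, and $F=2\lambda e^{2\varphi}u^2$ is a nonzero entire function. So $u\neq0$ almost everywhere, and $B=\lambda$ almost everywhere. In the same way, $F\equiv0$ implies that $B=-\lambda$ almost everywhere. \hfill$\square$

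\end{document}
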